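\documentclass[prd,twocolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\def\Eh{E_{7+1/2}}
\def\ee{\mathbf{e}}
\def\EE{\mathbb{E}}
\def\tE{\widetilde{\mathbb{E}}_1}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\vt{\vartheta}
\def\mbf{\mathbf}

\begin{document}

\title{On the $\Eh$ string and the level $-5$ character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-dual string of the pure $\Eh$ gauge theory proposed on a $(-10)$-curve. Its elliptic genus was known only without flavor fugacities, and had been compared with a level $-5$ character through six Fourier coefficients. We obtain the genus in closed form with all $E_7\times U(1)$ fugacities, and prove that it reduces to the modular bootstrap result. We prove the match with the character to all orders, by writing the character as a period of the genus. We also show that this character is not the graded dimension of any level $-5$ representation of affine $E_7$. The elliptic genus/VOA correspondence for $\Eh$ is therefore an exact identity of functions, but the expected VOA does not exist.
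\end{abstract}

\maketitle

\textit{Introduction.} The \emph{intermediate Lie algebra} $\Eh$ is not reductive, yet it obeys many formulas of the Deligne--Cvitanovi\'c series at dual Coxeter number $24$~\cite{LM}. Following a suggestion in~\cite{LSW}, Wang and Wang proposed that it is the gauge algebra of a 6d $(1,0)$ theory on a $(-10)$-curve~\cite{WW}. Their nonperturbative test rests on a relation, found by Del Zotto and Lockhart~\cite{DZL}, between the one-string elliptic genus and the vacuum character of a vertex operator algebra (VOA). They bootstrapped the unflavored genus, and the six coefficients they display agree with the level $-5$ character of~\cite{AK,LSW}, which is also a generalized Schur index~\cite{DR}. For ordinary gauge groups the flavored genus is computed by elliptic blowup equations~\cite{GKSW}. To our knowledge no flavored expression has been given for $\Eh$.

In this letter we go further in three ways. (i) We give the fully flavored one-string genus as a finite sum of theta quotients, and prove that it reduces to the function of~\cite{WW}. (ii) We prove the correspondence with the level $-5$ character to all orders. (iii) We prove that no VOA with $E_7$ currents at level $-5$ has this character. No worldsheet Lagrangian is known, so, as in the bootstrap, we characterize the genus by its anomaly and its singularities. The numerical inputs are coefficients published in~\cite{WW,LSW}, which we quote where they are used. We make no claim about higher string numbers or about the existence of the 6d theory itself.

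\textit{The $\Eh$ instanton.} Under $E_7\times U(1)\subset E_8$ the algebra is $\mbf{133}_0+\mbf{56}_1+\mbf{1}_2$. Let $\Delta$ be the set of roots of $E_7$ and $\Omega$ the set of weights of $\mbf{56}$. Their highest elements are $\theta$ and $\varpi$, with $(\theta,\theta)=2$, and $\rho$ is the Weyl vector. The $E_7$ fugacity is $m$, and in the argument of a function a weight $\alpha$ stands for $(\alpha,m)$. With $z=2\epsilon_+$ and a $U(1)$ fugacity $\mu$, the three summands carry the weights $z+\gamma$, $s+\omega$ and $t$, where
\begin{equation}
s=z+\mu\,,\qquad t=z+2\mu=2s-z\,.
\end{equation}
For a root $\gamma$ define
\begin{equation}
\begin{aligned}
\Delta_\gamma&=\{\alpha\in\Delta:(\alpha,\gamma)\geq1\}\,,\\
\Omega_\gamma&=\{\omega\in\Omega:(\omega,\gamma)=1\}\,.
\end{aligned}
\end{equation}
The roots orthogonal to $\gamma$ form a $D_6$, with orthonormal basis $n_1,\dots,n_6$. The 12 elements of $\Omega_\gamma$ are $\gamma/2\pm n_i$. The 33 elements of $\Delta_\gamma$ are $\gamma$ and the half-spinor weights shifted by $\gamma/2$. The 32 weights in $\Omega$ orthogonal to $\gamma$ form the other half-spinor. Hence
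\begin{equation}\label{sums}
\begin{aligned}
&\textstyle\sum_{\Delta_\gamma}\alpha=17\gamma\,,&&\textstyle\sum_{\Delta_\gamma}\alpha^2=8m^2+5\gamma^2\,,\\
&\textstyle\sum_{\Omega_\gamma}\omega=6\gamma\,,&&\textstyle\sum_{\Omega_\gamma}\omega^2=2m^2+2\gamma^2\,.
\end{aligned}
\end{equation}

The role of the reduced one-instanton moduli space is played by the 46-dimensional cone over the adjoint variety of $\Eh$~\cite[\S2]{LM}. It is swept out by quadrics, one for each point of the adjoint variety of $E_7$. At the root $\gamma$ the quadric has 14 coordinates, of weights $z+\gamma$, $t$ and $s+\omega$ with $\omega\in\Omega_\gamma$. Its equation has weight $2s+\gamma$.

\textit{Flavored elliptic genus.} Put $\ee(u)=e^{2\pi iu}$, $q=\ee(\tau)$ and $\vt(u)=\theta_1(u)/(i\eta)$. We ask for a meromorphic function $\EE(z,s,m)$, the genus without the center of mass factor, with the following properties.

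(a) $\eta^{92}\EE$ is a Jacobi form of weight 46 and index $-Q/2$, where
\begin{equation}\label{Q}
Q=10m^2+4z^2+3t^2\,.
\end{equation}
In particular, for $\beta,\beta'$ in the root lattice,
\begin{equation}\label{level}
\EE(m+\beta+\tau\beta')=q^{5(\beta',\beta')}\,\ee\big(10(\beta',m)\big)\,\EE(m)\,.
\end{equation}
At $\mu=0$ this is the anomaly of a string on a $(-10)$-curve, with level $-10$ and index $-14\epsilon_+^2$.

(b) The poles are simple, and lie where $z+\gamma$, $s+\omega$ or $t$ is in $\ZZ+\tau\ZZ$. Along $z+\gamma=0$ the singular part is that of 46 free bosons on the tangent space of the moduli space,
\begin{equation}\label{free}
\EE\sim\frac{1}{\vt(z+\gamma)\prod_{\Omega_\gamma}\vt(s+\omega)\prod_{\Delta_\gamma}\vt(-\alpha)}\,.
\end{equation}

(c) The residue along $s+\omega=0$ has no pole in $s+\omega'$ when $(\omega,\omega')=-1/2$. Such weights are not related by a reflection of $E_8$, so no invariant curve of the adjoint variety joins them.

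For ordinary groups the 5d one-instanton function is a sum over long roots~\cite{KMST}. The free-field determinant of the quadric over $\gamma$, together with the 33 directions along the base, suggests the summand
\begin{equation}\label{Phi}
\Phi_\gamma=\frac{\vt(2s+\gamma)}{\vt(t)\,\vt(z+\gamma)\prod_{\Omega_\gamma}\vt(s+\omega)\prod_{\Delta_\gamma}\vt(-\alpha)}\,.
\end{equation}
Its index depends on $\gamma$. We cancel this dependence with an entire function $\Theta$ that obeys
\begin{equation}\label{Theta}
\begin{aligned}
\Theta(\sigma+1)&=-\Theta(\sigma)\,,\qquad \xi:=4s-6z\,,\\
\Theta(\sigma+\tau)&=-q^{-7/2}\,\ee(-7\sigma-\xi)\,\Theta(\sigma)\,.
\end{aligned}
\end{equation}
Examples are the products $\prod_{i=1}^7\vt(\sigma+a_i)$ with $\sum a_i=\xi$.

\medskip
\noindent\textbf{Theorem 1.} \emph{For $\Theta(0)\neq0$ the sum
\begin{equation}\label{main}
\EE=\sum_{\gamma\in\Delta}\frac{\Theta(z+\gamma)}{\Theta(0)}\,\Phi_\gamma
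\end{equation}
does not depend on $\Theta$. It is the unique function with properties} (a)--(c). \emph{Its 5d limit is
\begin{equation}\label{5d}
\lim_{q\to0}q^{\frac{23}{6}}\EE=\ee\big(6s+\tfrac{11z}{2}\big)\!\sum_{a,b,c\geq0}\!\ee(az+bs+ct)\,\chi_{a\theta+b\varpi}\,,
\end{equation}
where $\chi_\nu$ is the $E_7$ character of highest weight $\nu$.}
\medskip

The proof is in Appendix~\ref{app:A}.

\textit{Comparison with the modular bootstrap.} Set $x=\ee(z)=v^2$, $y=q/x$ and $\varphi=\vt/\eta^2$. The ansatz of~\cite{DZL,WW} is the 37-dimensional space $\mathcal J$ of functions
\begin{equation}\label{J}
\eta^{-92}\,\varphi(z)^{-7}\,\wp'(z)\,P(\wp(z))\,.
\end{equation}
Here $P$ is a polynomial in which the coefficient of $\wp^k$ is a modular form of weight $36-2k$. The functions $\wp$, $\wp'$ and $x^{1/2}\varphi$ are power series in $x,y$. The last is invertible, and only $\wp'$ is odd under $x\leftrightarrow y$. So every element of $\mathcal J$ has an expansion
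\begin{equation}\label{bij}
q^{-23/6}\,x^{7/2}\sum_{i,j\geq0}b_{ij}\,y^ix^j\,,\qquad b_{ij}=-b_{ji}\,.
\end{equation}
These are the $b_{ij}$ tabulated in~\cite{WW}, where the prefactor $v^7$ is misprinted as $v^{-7}$. The bootstrap solution $\tE\in\mathcal J$ found there has
\begin{equation}\label{input}
\sum_j b_{0j}x^j=\sum_{l\geq0}d_l\,x^{8+l}\,,\quad b_{ij}=0\ \ (1\leq i,j\leq8)\,.
\end{equation}
Here $d_l=1,190,15504,\dots$ is the dimension of the $l$-th Cartan power of the adjoint representation. By~\cite[\S\S5,7]{LM}, $d_l$ is the total dimension of the $E_7$ modules with highest weights $a\theta+b\varpi$, $a+b\leq l$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Exactly one element of $\mathcal J$ satisfies \eqref{input}, and it is $\EE(z,z,0)$. Thus \eqref{main} reduces to $\tE$ at $m=\mu=0$.}
\medskip

The main step, in Appendix~\ref{app:B}, is to show that the coefficients of \eqref{main} at $\mu=0$ vanish unless
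\begin{equation}\label{parabola}
(j-i)^2+7(i+j)>113\,.
\end{equation}
This derives the block of zeros on which the bootstrap relies.

\textit{Elliptic genus/VOA correspondence.} The correspondence is phrased through an auxiliary series $L_G(v,q)$, which we write as $L(x)=\sum_{l\geq0}L_l(q)x^l$. For dual Coxeter number 24, its defining relation (\cite[Eq.~(7.29)]{DZL}, see also \cite[\S5.3]{GKSW}) is
\begin{equation}\label{DZL}
\sum b_{ij}\,y^ix^j=\Psi(x,y)-\Psi(y,x)\,,
\end{equation}
\begin{multline*}
\Psi=\sum_{n\geq0}q^{2n}\Big[x^8L(q^{2n}x)+2x^9y^8L(q^{2n+1}x)\\+x^3y^9L(q^{2n+2}x)\Big]\,.
\end{multline*}
The entries with $j-i\geq8$ determine $L$. Those with $|j-i|<8$ then give infinitely many consistency conditions. With $p=q^{1/2}$, the result of~\cite{WW} is
\begin{multline}\label{six}
L(p)=1+190p+15695p^2+783010p^3\\+27319455p^4+725679750p^5+\cdots\,.
\end{multline}
The level $-5$ character is defined by a second order modular differential equation~\cite{AK,LSW}. It equals $X_{24}/\eta^{46}$, where $X_{24}=q^4+144q^5+\cdots$ is the extremal quasimodular form of weight 24 and depth 1~\cite{KK}. Its first six coefficients are those in \eqref{six}.

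\medskip
\noindent\textbf{Theorem 3.} \emph{All consistency conditions in \eqref{DZL} hold for $\tE$, and
\begin{equation}\label{period}
\begin{aligned}
p^{25/12}L(p)&=\frac{\eta(\tau)^{14}}{\eta(\tau/2)^{14}}\oint\frac{dz}{4\pi i}\,\frac{\tE(z)\,\vt(z)^7\,\wp'(z)}{\wp(z)-\wp(\tau/2)}\\
&=\frac{X_{24}(\tau/2)}{\eta(\tau/2)^{46}}\,.
\end{aligned}
\end{equation}
The contour runs from $z_0$ to $z_0+1$, with $0<\mathrm{Im}\,z_0<\mathrm{Im}\,\tau$.}
\medskip

The proof is in Appendix~\ref{app:C}. By \eqref{J} the integrand is a polynomial in $\wp$. This explains how a modular elliptic genus produces a quasimodular character: the series $E_2$ enters as the period of $\wp\,dz$.

\textit{Non-existence of the level $-5$ VOA.} The right side of \eqref{period} has been read as the vacuum character of an affine VOA $(\Eh)_{-5}$~\cite{LSW,WW}. As noted in~\cite{Lee}, a \emph{simple} VOA cannot have $\Eh$ as its weight-one algebra, because the invariant form is degenerate. That argument leaves room for non-simple algebras, and one exists at level 1~\cite{Kaw}. At level $-5$ there is none, whatever additional generators are allowed.

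\medskip
\noindent\textbf{Theorem 4.} \emph{Let $V=\bigoplus_{n\geq0}V_n$ be a graded representation of affine $E_7$ at level $-5$, with $\dim V_0=1$ and $\dim V_1=190$. Then $\dim V_2\geq16302$. In particular \eqref{six} is not its graded dimension.}
\medskip

To prove this, let $k=-5$ and let $J^a$ be an orthonormal basis of $E_7$. Since $k\neq0$, the space $J_{-1}V_0$ is a $\mbf{133}$. An invariant complement in $V_1$ has dimension 57, so it is either $\mbf{56}+\mbf 1$ or 57 singlets. In both cases $J_1$ kills it, because its product with $\mbf{133}$ contains no singlet.

For an irreducible summand $R\subset V_1$, consider the equivariant map
\begin{equation}
\mbf{133}\otimes R\to\mbf{133}\otimes V_1\,,\quad b\otimes c\mapsto\sum_aJ^a\otimes J^a_1b_{-1}c\,.
\end{equation}
It factors through $V_2$. By the commutation relations it equals $k-\sum_aJ^a\otimes J^a$, plus $k$ times the flip when $R=\mbf{133}$. On a component $U$ the operator $\sum_aJ^a\otimes J^a$ equals $(C_U-C_{\mbf{133}}-C_R)/2$, where the Casimirs are $C_{\mbf{133}}=36$ and $C_{\mbf{56}}=57/2$. This gives the eigenvalues
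\begin{equation}
\begin{array}{c|cc|cc|c}
R&\multicolumn{2}{c|}{\mbf{133}}&\multicolumn{2}{c|}{\mbf{56}}&\mbf 1\\\hline
U&\mbf{7371}&\mbf{1539}&\mbf{6480}&\mbf{912}&\mbf{133}\\
C_U&76&56&133/2&105/2&36\\
&2k-2&2k+8&k-1&k+6&k
\end{array}
\end{equation}
where the first two components lie in $\mathrm{Sym}^2\mbf{133}$. None of the eigenvalues vanishes at $k=-5$, so all these components occur in $V_2$. In the first case $\dim V_2\geq7371+1539+6480+912=16302$. In the second, $\dim V_2\geq7371+1539+57\cdot133=16491$. This proves the theorem.

For $E_7$ and $E_8$ the levels $-4$ and $-6$ are exactly those at which the Joseph relations become null. For $\Eh$ the relations in $\mbf{1539}$ and $\mbf{912}$ become null at $-4$ and $-6$ respectively, and neither does at $-5$. The function \eqref{period} can still be an index, with cancellations between bosons and fermions. It cannot count the states of a level $-5$ current algebra.

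\onecolumngrid
\appendix

\section{Closed form of the flavored elliptic genus}\label{app:A}

We prove Theorem 1. We use
\begin{equation}
\vt(u)=q^{\frac1{12}}\big(\ee(-\tfrac u2)-\ee(\tfrac u2)\big)\prod_{n\geq1}\big(1-q^n\ee(u)\big)\big(1-q^n\ee(-u)\big)\,,\qquad \vt(u+\tau)=-q^{-\frac12}\ee(-u)\vt(u)\,,
\end{equation}
and $\vt(u+1)=-\vt(u)$. An entire function $f$ of negative level $-k$ vanishes. Indeed $|f|\exp(\pi k|\mathrm{Im}\,m|^2/\mathrm{Im}\,\tau)$ is periodic and hence bounded, so $f$ is bounded and decays. We call this the vanishing principle.

\textit{The index.} Put $\sigma=z+\gamma$. From \eqref{sums},
\begin{equation}\label{index}
t^2+\sigma^2+\sum_{\Omega_\gamma}(s+\omega)^2+\sum_{\Delta_\gamma}\alpha^2-(2s+\gamma)^2-(7\sigma^2+2\sigma\xi)=Q\,.
\end{equation}
The $m$-dependent parts of all the theta arguments, with $\Theta$ counted seven times, add up to $32\gamma$ modulo 2. So no sign arises under shifts of $m$, and every term of
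\begin{equation}
\Lambda(\Theta)=\sum_\gamma\Theta(z+\gamma)\,\Phi_\gamma
\end{equation}
obeys \eqref{level}. Fix generic $z,s$ and regard $\Lambda(\Theta)$ as a function of $m$. By \eqref{level} it suffices to examine the poles on $\alpha=0$, $z+\gamma=0$ and $s+\omega=0$. A Weyl invariant function cannot have a simple pole on $\alpha=0$, so the first kind is absent.

\textit{The poles in the $\mbf{56}$.} The terms singular on $s+\omega=0$ are those with $\gamma$ in $\Delta^\omega=\{\gamma:(\gamma,\omega)=1\}$. This set is a $\mbf{27}$ of the $E_6$ orthogonal to $\omega$. Its elements have products $2$, $1$ and $0$ with a given $\gamma\in\Delta^\omega$, with multiplicities $1$, $16$ and $10$.

On $s+\omega=0$, the factor of $\Phi_\gamma$ belonging to $\gamma-\omega\in\Omega_\gamma$ cancels the numerator. Each of the ten other weights $\omega''\in\Omega_\gamma$ gives $\vt(-\beta)$, where $\beta=\omega-\omega''$ is an element of $\Delta^\omega$ orthogonal to $\gamma$. The remaining 17 elements of $\Delta^\omega$ lie in $\Delta_\gamma$. Hence
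\begin{equation}\label{res56}
\Lambda(\Theta)\sim\frac{C}{\vt(s+\omega)\,\vt(t)\prod_{\beta\in\Delta^\omega}\vt(-\beta)}\,,\qquad
C=\sum_{\gamma\in\Delta^\omega}\frac{\Theta(z+\gamma)}{\vt(z+\gamma)\prod_{\alpha\in\Delta_\gamma,\ \alpha\perp\omega}\vt(-\alpha)}\,.
\end{equation}
The product over $\Delta^\omega$ has $E_6$ level 6, so $C$ has $E_6$ level $-4$. It is invariant under the Weyl group of $E_6$, and so it has no poles on the roots of $E_6$.

\textit{Independence of $\Theta$.} Suppose $\Theta(0)=0$. Then $\Theta/\vt$ is entire. So $C$ is entire, and it is zero by the vanishing principle. Now $\Lambda(\Theta)$ has no poles at all, and it is zero as well. By linearity $\Lambda(\Theta)=\Theta(0)\,\EE$ for one function $\EE$.

\textit{Properties} (a)--(c). Choose $\Theta$ to be a product of seven $\vt$'s. Then (a) follows from \eqref{index}, since each term has a net number 46 of $\vt$'s in the denominator. To locate the poles, choose instead the Appell--Lerch sum
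\begin{equation}\label{AL}
\frac{\Theta(\sigma)}{\vt(\sigma)}=\frac1{\eta^2}\sum_{k\in\ZZ}\frac{q^{3k^2}\,\ee\big(k(6\sigma+\xi)\big)}{1-q^k\ee(\sigma)}\,.
\end{equation}
It satisfies \eqref{Theta}, is entire in $\xi$, and has $\Theta(0)=1$. So the poles are those listed in (b). On $z+\gamma=0$ we have $2s+\gamma=t$, which gives \eqref{free}. Property (c) is visible in \eqref{res56}.

\textit{Uniqueness.} The difference of two solutions has poles in $m$ only at the weights $s+\omega$. By (c), its residue on $s+\omega=0$ has poles only from the 27 weights $\omega''$ with $(\omega,\omega'')=1/2$. Multiplying the residue by $\prod\vt(s+\omega'')$ gives an entire function of $E_6$ level $-10+6<0$. So the residue vanishes, and then so does the difference.

\textit{The 5d limit.} With the choice \eqref{AL}, $q^{23/6}\EE$ is a power series in $q$, and only $k=0$ contributes to its constant term. Using \eqref{sums}, this term is
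\begin{equation}
\frac{\ee(6s+\frac{11z}{2})}{1-\ee(t)}\sum_\gamma\frac{1}{\prod_{\Delta_\gamma}(1-\ee(-\alpha))}\cdot\frac{\ee(-6\sigma)}{1-\ee(\sigma)}\cdot\frac{1-\ee(2s+\gamma)}{\prod_{\Omega_\gamma}(1-\ee(s+\omega))}\,.
\end{equation}
The last factor generates the traceless symmetric tensors of $D_6$. For $\gamma=\theta$ the tensor of rank $b$ has highest weight $b\varpi$. Weyl's character formula then gives \eqref{5d}, except that the sum over $a$ starts at $-6$. The roots with $(\alpha,\varpi)=0$ and $(\alpha,\theta)=1$ take every height from 1 to 11. Hence $a\theta+b\varpi+\rho$ lies on a wall for $-11\leq a\leq-1$, and the extra terms vanish.

\section{Reduction to the modular bootstrap}\label{app:B}

We prove Theorem 2. Multiplying $\EE$ by its 183 denominators in (b) gives an entire function. Each term of \eqref{main} grows at most like $\varepsilon^{-46}$ when $(z,s,m)$ is scaled by $\varepsilon\to0$ along a generic ray. Hence $\EE(z,z,0)$ has a pole of order at most 46 at $z=0$. It is even, because $\EE$ is even in $(z,s,m)$. From \eqref{main},
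\begin{equation}\label{zshift}
\EE(z+1,z+1,m)=-\EE(z,z,m)\,,\qquad \EE(z+\tau,z+\tau,m)=-q^{7/2}x^7\,\EE(z,z,m)\,.
\end{equation}
So $\eta^{92}\varphi^7\,\EE(z,z,0)$ is an odd elliptic function of weight 39, with poles only on the lattice and no negative powers of $q$. Thus $\EE(z,z,0)\in\mathcal J$. By \eqref{5d} it satisfies the first condition in \eqref{input}. The second condition follows from \eqref{parabola}, since the left side of \eqref{parabola} is at most 112 for $1\leq i,j\leq8$. It remains to prove \eqref{parabola} and uniqueness.

\textit{Fourier modes as residues.} Set $s=t=z$ and take $m$ real. Expand $q^{23/6}\EE=\sum_\lambda F_\lambda x^\lambda$ in $|q|<|x|<1$, with $\lambda\in\ZZ+\frac12$. By \eqref{AL}, the $q$-coefficients of $F_\lambda$ are Weyl invariant Laurent polynomials in the $E_7$ fugacities. As usual for negative index~\cite{BCR}, we move the contour across the real axis and use \eqref{zshift}:
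\begin{equation}\label{M}
M_\lambda:=F_\lambda+q^{\lambda+7/2}F_{\lambda+7}=-2\pi i\sum_{\beta\in\Delta\cup\Omega\cup\{0\}}\operatorname*{Res}_{z=-\beta}\ q^{23/6}\,\EE\,\ee(-\lambda z)\,.
\end{equation}
Let $\mathcal D$ be the product of $\vt(\nu)$ over the 63 roots and the 28 weights $\nu\in\Omega$ with $(\nu,\rho)>0$. The contribution of a pair $(\beta,\gamma)$ to $\mathcal DM_\lambda$ is
\begin{equation}\label{block}
\pm\,q^{23/6}\,\eta^{-2}\,\ee(\lambda\beta)\,\frac{\Theta(\gamma-\beta)}{\Theta(0)}\prod_{i=1}^{46}\vt(\nu_i)\,,\qquad \xi=2\beta\,.
\end{equation}
To see this, note that $\mathcal D/\prod_{\Delta_\gamma}\vt(\alpha)$ consists of the 30 positive roots of $D_6$, 16 half-spinor weights, and the 12 weights of $\Omega_\gamma$. For $\beta=\gamma$ and $\beta=0$ the last twelve factors cancel. For $\beta=\gamma/2+n_1\in\Omega_\gamma$, the factors that cancel are $\beta$, $\gamma-\beta$ and the ten roots $n_1\pm n_i$. Other pairs do not contribute.

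In every case the $\nu_i$ include the 20 positive roots of a $D_5$ and the 16 weights of its half-spinor, the latter with a common shift. These 36 arguments are the positive roots of $E_6$ evaluated at some point. With the choice \eqref{AL}, formula \eqref{block} also shows that $\mathcal DM_\lambda$ is entire in $m$.

\textit{A growth estimate.} We use the order function of theta blocks~\cite{GSZ},
\begin{equation}
\mathsf B(u)=\tfrac12\big(\{u\}^2-\{u\}+\tfrac16\big)\,,\qquad -\tfrac1{24}\leq\mathsf B\leq\tfrac1{12}\,,\qquad\sum_{i=1}^7\mathsf B\big(u+\tfrac i7\big)=\tfrac17\mathsf B(7u)\,.
\end{equation}
For real $u_0,u$ and $\tau\to i\infty$, $|\vt(u_0+u\tau)|$ is bounded by a constant times $|q|^{\mathsf B(u)-u^2/2}$, uniformly in $u_0$. For $u\notin\ZZ$ there is a lower bound of the same form.

Macdonald's identity~\cite{Mac} writes $\eta^6\prod_{\alpha>0}\vt(\alpha)$ for $E_6$ as a series of terms $\pm q^{\nu^2/24}\ee(\nu)$. Comparing growth rates gives $\sum_{\alpha>0}\mathsf B((\alpha,u))\geq-\frac14$ for $E_6$. Bounding the other ten factors separately, we get
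\begin{equation}
\sum_{i=1}^{46}\mathsf B((\nu_i,u))\geq-\tfrac14-\tfrac{10}{24}=-\tfrac23\,.
\end{equation}
For the residue at $z=-\beta$ we are free to choose $\Theta=\prod\vt(\sigma+a_i)$ with $a_i=(\xi+(i-4)\tau)/7+r_i$. We take $r_4=-r_1=\frac12$ and the other $r_i=0$, which keeps $\Theta(0)\neq0$ also for $\beta=0$. The $\mathsf B$-terms of $\Theta(\gamma-\beta)/\Theta(0)$ then add up to at least $\frac17(-\frac1{24}-\frac1{12})=-\frac1{56}$.

Since $\mathcal D$ has level $18+6=24$, the theta factors in \eqref{block} have the quadratic form $24m^2-Q|_{z=t=-\beta}=14m^2-7\beta^2$. Put $m=m_0+\tau u$, with $m_0$ real and $u$ real and generic. Using $\frac72(\beta,u)^2+\lambda(\beta,u)\geq-\lambda^2/14$, we obtain uniformly in $m_0$
\begin{equation}
\mathcal DM_\lambda=O\big(|q|^{\kappa-7u^2-\lambda^2/14}\big)\,,\qquad\kappa=\tfrac{23}6-\tfrac1{12}-\tfrac23-\tfrac1{56}\,.
\end{equation}
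If the monomial $q^r\ee(\nu)$ occurs in $\mathcal DM_\lambda$, Fourier inversion in $m_0$ gives $r+(\nu,u)\geq\kappa-7u^2-\lambda^2/14$. By continuity this holds for all $u$, and $u=-\nu/14$ yields
\begin{equation}\label{casimir}
r\geq\kappa+\frac{\nu^2}{28}-\frac{\lambda^2}{14}\,.
\end{equation}

\textit{Proof of \eqref{parabola}.} Let $q^I$ be the lowest power in a nonzero $M_\lambda$. Its coefficient is Weyl invariant, so it contains a weight with nonnegative product with $\rho$. We have $\rho^2=399/2$, and $\mbf{56}$ has principal spins $\frac{27}2,\frac{17}2,\frac92$. Therefore the lowest term of $\mathcal DM_\lambda$, at $r=I+\frac{91}{12}$, contains a weight $\nu$ with
\begin{equation}
(\nu,\rho)\geq\tfrac{399}2+\tfrac14(14^2+9^2+5^2)=275\,.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{casimir},
\begin{equation}
14I+\lambda^2\geq\frac{275^2}{399}+14\Big(\kappa-\frac{91}{12}\Big)=\frac{275^2}{399}-\frac{253}{4}>126\,.
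\end{equation}
Inverting \eqref{M} gives $F_\lambda=\sum_{k\geq0}(-1)^kq^{k\lambda+7k^2/2}M_{\lambda+7k}$, and each term obeys the same bound. So $14i+\lambda^2>126$ for every monomial $q^ix^\lambda$ of $q^{23/6}\EE$. With $\lambda=j-i+\frac72$ this implies \eqref{parabola}.

\textit{Uniqueness.} Suppose a nonzero element of $\mathcal J$ has $b_{0j}=0$ for all $j$, and $b_{ij}=0$ for $i,j\leq8$. The first condition says that the coefficients of its polynomial $P$ are cusp forms. Let $N\geq10$ be the least value of $i+j$ with $b_{ij}\neq0$. Put $w=z-\tau/2$, so that $x=p\,\ee(w)$ and $y=p\,\ee(-w)$. Then
\begin{equation}\label{lowest}
\wp'P(\wp)=p^N\sum_{i+j=N}b_{ij}\,\ee\big((j-i)w\big)+O(p^{N+1})\,.
\end{equation}
The sum has at most $2(N-9)$ nonzero terms, with distinct exponents. So it vanishes at $w=0$ to order at most $2N-19$.

Let $\wp_1,\wp_2,\wp_3$ be the values of $\wp$ at $\frac12,\frac{1+\tau}2,\frac\tau2$. Let $k\geq0$ be the multiplicity of $\wp_3$ as a root of $P$, for generic $\tau$. The left side of \eqref{lowest} starts with a constant times $P^{(k)}(\wp_3)\,\wp''(\tau/2)^{k+1}w^{2k+1}$. Hence $2k+1\leq2N-19$. Since $\wp''(\tau/2)$ has order exactly one in $p$, we also get $P^{(k)}(\wp_3)=O(p^{N-k-1})$. The same bound holds at $\wp_2$, while $P^{(k)}(\wp_1)=O(q)$.

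The product $\prod_iP^{(k)}(\wp_i)$ is thus a nonzero modular form of weight $3(36-2k)$ and order at least $N-k$ in $q$. The valence formula gives $N-k\leq9-k/2$, that is $k\geq2N-18$. Together with $2k+1\leq2N-19$ this forces $N\leq8$, a contradiction.

\section{The level $-5$ character as a period}\label{app:C}

We prove Theorem 3. Let $b_{ij}$ and $P$ now belong to $\tE$, and put
\begin{equation}
g(w)=\sum b_{ij}y^ix^j=\sum_{d\in\ZZ}g_d\,\ee(dw)\,,\qquad G_d=p^{d^2/7}g_d=-G_{-d}\,,\qquad\langle\Xi\rangle=\oint g\,\Xi\,dz\,.
\end{equation}
We use three facts.

(F1) If $\Xi$ is a power series in $x,y$, then $\langle\Xi\rangle$ modulo $q^n$ depends only on the $b_{ij}$ with $i,j<n$. This is because the integral keeps only the monomials $x^Ny^N$. In particular $\langle\Xi\rangle=O(q^8)$, by \eqref{input}.

(F2) Modulo total derivatives, $\wp^n$ reduces to $1$ and $\wp$ with modular coefficients, and $\oint\wp\,dz=-\pi^2E_2/3$. So $\oint\wp^ndz$ is quasimodular of weight $2n$ and depth at most 1.

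(F3) For $l\leq4$, a nonzero quasimodular form of given weight and depth at most $l$ vanishes at the cusp to an order less than the dimension of the space of such forms~\cite{Pel}. In even weights $40$ to $46$ this dimension is at most 8 for $l=1$, and at most 12 for $l=2$.

\textit{The consistency conditions.} Define $H_d=p^{d^2/7+d}L_{d-8}/(1-q^{2d-14})$ for $d\geq8$, and extend it to all integers $d$ by $H_{14-d}=-H_d$. Summing over $n$ in \eqref{DZL} turns that relation into
\begin{equation}\label{GH}
G_d=H_d+2H_{d+7}+H_{d+14}\qquad(d\in\ZZ)\,.
\end{equation}
The only solution that tends to zero as $d\to+\infty$ is $H_d=\sum_{k\geq0}(-1)^k(k+1)G_{d+7k}$. It satisfies $H_d+H_{14-d}=\sum_{k\in\ZZ}(-1)^k(k+1)G_{d+7k}$. So $L$ exists if and only if
\begin{equation}\label{I-II}
\sum_{k\in\ZZ}(-1)^kG_{r+7k}=0\,,\qquad\sum_{k\in\ZZ}(-1)^k(r+7k)\,G_{r+7k}=0\qquad(r\in\ZZ)\,.
\end{equation}
These conditions say that $\langle\Xi\rangle=\langle\partial_z\Xi\rangle=0$ for the theta functions $\sum_k(-1)^kp^{(r+7k)^2/7}\ee((r+7k)w)$. The latter span the entire periodic functions with $\Xi(w+\tau)=-p^{-7}\ee(-7w)\,\Xi(w)$. Another basis of this space, made of power series in $x,y$, is
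\begin{equation}
\Xi_f=x^{7/2}\varphi^7f\,,\qquad f=1,\ \wp,\ \wp^2,\ \wp^3,\ \wp',\ \wp\wp',\ \wp^2\wp'\,.
\end{equation}

By \eqref{J}, $(q;q)_\infty^{92}\langle\Xi_f\rangle=\oint\wp'P(\wp)f\,dz$. For $f=\wp^a$ the integrand is a total derivative. For $f=\wp^a\wp'$ the integral is quasimodular of weight $42+2a$ and depth at most 1. It is $O(q^8)$ by (F1), and so it vanishes by (F3). Thus $\langle\Xi_f\rangle=0$ for all $f$.

For $f=\wp^a\wp'$, the function $\partial_z\Xi_f$ is even in $w$, so it pairs to zero with the odd function $g$. For $f=\wp^a$ we have $\partial_z\Xi_f=\Xi_{f'}+7\pi i\,\Xi_f+7(\varphi'/\varphi)\,\Xi_f$, and the first two terms pair to zero. Let $h$ be the polynomial with $h'(X)=X^aP(X)$ and $h(0)=0$. Integrating by parts, with $(\varphi'/\varphi)'=-\wp-\pi^2E_2/3$, gives
\begin{equation}\label{depth2}
(q;q)_\infty^{92}\,\langle\partial_z\Xi_f\rangle=7\oint h(\wp)\Big(\wp+\frac{\pi^2}3E_2\Big)dz\,.
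\end{equation}
This is quasimodular of weight $40+2a\leq46$ and depth at most 2.

Now take $i<j\leq11$ and $j-i\leq7$. In this range the only nonzero entries in the table of~\cite{WW} are
\begin{equation}
\begin{aligned}
(b_{3,9},\,b_{4,10},\,b_{5,11})&=-(1,\,191,\,18527)\,,&\qquad b_{6,11}&=-190\,,\\
(b_{8,9},\,b_{9,10},\,b_{10,11})&=2\,(1,\,191,\,18527)\,,&b_{9,11}&=380\,.
\end{aligned}
\end{equation}
The same table has $(b_{0,8},b_{1,9},b_{2,10})=(1,191,18527)$ and $b_{0,9}=190$. So within $i,j\leq11$ we have $G_6=-G_8$, $G_1=2G_8$, $G_5=-G_9$ and $G_2=2G_9$, while $G_3,G_4,G_7$ have no entries. These are exactly the relations that \eqref{GH} imposes in this range.

The $b_{ij}$ with $i,j\leq11$ therefore agree with an array of the form \eqref{DZL}, and for such an array $\langle\partial_z\Xi_f\rangle=0$. By (F1), \eqref{depth2} is $O(q^{12})$, and by (F3) it vanishes. This proves \eqref{I-II}.

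\textit{The period formula.} Combining the terms $d$ and $14-d$ gives
\begin{equation}
\sum_{d\in\ZZ}p^{-d^2/7}H_d=\sum_{d\geq8}p^dL_{d-8}=p^8L(p)\,.
\end{equation}
Introduce the Appell--Lerch sum
\begin{equation}
K(w)=-\sum_{k\in\ZZ}\frac{(-1)^kp^{7k^2}\ee(7kw)}{1-q^k\ee(w)}\,,
\end{equation}
and expand it in $0<\mathrm{Im}\,w<\mathrm{Im}\,\tau$. Then
\begin{equation}
\langle K\rangle=\Big(\sum_{k,r\geq0}-\sum_{k,r<0}\Big)(-1)^kp^{-r^2/7}G_{r+7k}=\sum_{r\in\ZZ}p^{-r^2/7}\,(H_r+H_{r+7})=p^8L(p)\,.
\end{equation}
The second equality uses the first relation in \eqref{I-II}, and then \eqref{GH}. The third uses that $H_{r+7}$ is odd in $r$.

The function $K$ has the quasi-periodicity of $\Xi_f$ and a single simple pole, $K\sim1/(2\pi iw)$. So does
\begin{equation}
\frac{x^{7/2}\varphi(z)^7}{p^{7/2}\varphi(\tau/2)^7}\,\frac{\wp'(z)}{4\pi i\,(\wp(z)-\wp_3)}\,.
\end{equation}
Their difference is a combination of the $\Xi_f$, and it pairs to zero with $g$. With $\varphi(\tau/2)=p^{-1/4}\eta(\tau/2)^2/\eta(\tau)^4$ we find
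\begin{equation}
p^{25/12}L(p)=\frac{\Pi(\wp_3)}{\eta(\tau)^{64}\,\eta(\tau/2)^{14}}\,,\qquad\Pi(\wp_i):=\oint\frac{dz}{4\pi i}\,\frac{\wp'^2P(\wp)}{\wp-\wp_i}\,.
\end{equation}
This is the first equality in \eqref{period}.

\textit{Identification of the period.} It remains to show that
\begin{equation}
R=\Pi(\wp_3)-\Big(\frac{\eta(\tau)^{16}}{\eta(\tau/2)^8}\Big)^4X_{24}(\tau/2)
\end{equation}
vanishes. The eta quotient in brackets is a holomorphic modular form of weight 4 for $\Gamma^0(2)$, and so is $E_2(\tau/2)-2E_2(\tau)$, with weight 2. By (F2), $R=R_0+E_2R_1$ with holomorphic modular forms $R_0,R_1$ of weights 40 and 38 for $\Gamma^0(2)$. Both terms of $R$ start at $p^8$, so the six coefficients in \eqref{six} give $R=O(p^{14})$.

At the other cusp we apply $\tau\to-1/\tau$ to $R_0$ and $R_1$. The first term of $R$ becomes $\Pi(\wp_1)$. Since $\wp-\wp_1$ is an invertible power series in $x,y$, (F1) gives $\Pi(\wp_1)=O(q^8)$. The second term becomes a holomorphic modular form times $X_{24}(2\tau)$, which is also $O(q^8)$.

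Following the Wronskian method of~\cite{Pel}, let $D=q\partial_q$ and let $\partial$ be the Serre derivative. Ramanujan's identity $DE_2=(E_2^2-E_4)/12$ gives
\begin{equation}
W:=R^2+12\,(R\,DR_1-R_1DR)=R_0^2+E_4R_1^2+12\,(R_0\,\partial R_1-R_1\,\partial R_0)\,.
\end{equation}
The right side is a modular form of weight 80 for $\Gamma^0(2)$. The left side shows that it vanishes at each cusp at least as fast as $R$. The product of its three conjugates is then a level one form of weight 240 and order at least $7+7+8=22$ in $q$. Since $22>240/12$, we conclude that $W=0$.

If $R\neq0$, the equation $W=0$ gives $D(R_1/R)=-1/12$. Then $R_1/R$ would be a nonconstant linear function of $\tau$, although it is invariant under $\tau\to\tau+2$. Hence $R=0$, which is the second equality in \eqref{period}.

\end{document}
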